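\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}{Condition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\sn}{\sum_{i=1}^n}
\newcommand{\ug}{\underline{g}}
\newcommand{\of}{\overline{f}}
\newcommand{\ugam}{\underline{\gamma}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Convexity Proof of Uniform Rates for the\\ Censored Quantile Regression Process}
\author{Claude}
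\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A censored quantile regression process is commonly fitted one quantile level at a time, so that each estimate inherits the errors of its predecessors. He, Pan, Tan and Zhou (2022) obtained uniform convergence rates for a smoothed version of this procedure in increasing dimensions. In this paper, we give a short proof of these rates. The inherited term is a weighted sum of gradients of one convex function, and we bound these gradients by values of the function. The only outside tools are then the symmetrization and contraction inequalities. The proof needs no lower bound on the bandwidth and so covers the unsmoothed estimator as well. In the sparse setting, it reduces the sample size requirement from $s^3\log p$ to $s\log p$. We make explicit one mild condition on the design, which holds under a bounded third moment, and show by example that the original statement fails if no such condition is imposed.
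\end{abstract}

\section{Introduction}\label{sec:intro}

In survival studies, the response is often known only to exceed a censoring time. Censored quantile regression (CQR) describes how covariates act on the different quantiles of such a response. When censoring is conditionally independent of the response, the two standard estimators are those of Portnoy \cite{P2003} and of Peng and Huang \cite{PH2008}. Both move upward through a grid of quantile levels, and both were first analyzed with the number of covariates $p$ held fixed.

For $p>n$ and sparsity $s$, Zheng, Peng and He \cite{ZPH2018} proved the rate $\exp(Cs)\sqrt{s\log(p)/n}$ for an $\ell_1$-penalized Peng--Huang estimator. He, Pan, Tan and Zhou \cite{HPTZ2022} smoothed the estimating equations with a kernel, following the uncensored methods of \cite{FGH2021,HPTZ2023}. Their Theorem~3.1 gives the uniform rate $\sqrt{(p+\log n)/n}$ for $p<n$, and their Theorem~4.1 gives the rate $\sqrt{s\log(p)/n}$ under $n\gtrsim s^3\log p$. They describe the proof as a localized analysis based on restricted strong convexity of the smoothed empirical loss, and both theorems bound the bandwidth from below. (Our comparisons refer to their main text; we have not consulted their supplement.) More recent work treats different estimators, designed for streaming data \cite{DLSZ2025,HMZZ2026}.

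The main obstacle is the sequential structure. The equation at level $k$ contains vector-valued empirical averages evaluated at all the earlier estimates, and these depend on the same data. A direct bound calls for uniform control of a vector-valued empirical process whose summands become discontinuous as the bandwidth shrinks.

In this paper, we avoid that process. Each of the averages is the gradient of a convex function $B$, and
\begin{equation}\label{tangent}
 \langle \nabla B(v),u\rangle\le B(v+u)-B(v).
\end{equation}
If $v$ is an earlier estimation error and $u$ has comparable length, then \eqref{tangent} loses only a constant factor, which a Gr\"onwall argument can afford. It thus suffices to control the \emph{values} of $B$ on a ball. These are averages of $1$-Lipschitz functions of a linear form, whatever the bandwidth, so the contraction inequality applies directly. The same bound handles the loss at the current level. The resulting proof consists of one population calculation, one probability bound and a short induction. It uses no bound on the empirical Hessian, no covering or peeling argument, and no concentration inequality of Talagrand type.

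We obtain Theorem~3.1 of \cite{HPTZ2022} with explicit constants and under weaker conditions on the kernel, the bandwidth and the sample size. One qualification is necessary. As printed, that theorem places no restriction on the moments of the design beyond a bound on its support, and in that generality it is false (Proposition~\ref{prop:example}). We therefore state a design condition. It holds whenever third or fourth moments are bounded, and it follows from the printed hypotheses alone when $p=o(n^{1/3})$. The same argument yields the bootstrap rate and the penalized rate, which are Theorems~3.4 and~4.1 of \cite{HPTZ2022}. We do not revisit the Bahadur representations or the weak convergence results.

The individual ingredients are known. Bounding the slopes of a convex function by its values is classical \cite{R1970}, and has been applied to empirical losses in \cite{N1992,DD2022}. Localization by convexity is as in \cite{HP1993}, and it is combined with contraction in \cite{vdG2008,BC2011,CLL2020}. Our bound on the norm of a random sum follows the smooth-function method of \cite{KS1991,P1994}, and propagating errors along the grid is the strategy of \cite{PH2008,ZPH2018,HPTZ2022}. What we add is the use of \eqref{tangent} for the inherited term, which lets these tools carry the whole proof.

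Section~\ref{sec:cqr} recalls the estimator. Sections~\ref{sec:theory} and~\ref{sec:highdim} state the results without and with a penalty. Appendix~\ref{app:main} contains the complete proof of the main theorem, and Appendices~\ref{app:ext} and~\ref{app:example} contain the extensions and the example.

\medskip\noindent
{\sc Notation.} We write $a\wedge b=\min(a,b)$, $a\vee b=\max(a,b)$ and $\|v\|_\Sigma=(v^\T\Sigma v)^{1/2}$. The relation $a\lesssim b$ means that $a\le Cb$ for a constant $C$ that does not depend on $(n,p,s)$, and $a\asymp b$ means that $a\lesssim b\lesssim a$.

\section{Censored Quantile Regression}\label{sec:cqr}

Let $z$ be a real response and $x\in\RR^p$ a covariate vector, with $p\ge2$ and $x_1\equiv1$. For fixed $0<\tau_L<\tau_U<1$, the model is
\begin{equation}\label{model}
 F^{-1}_{z|x}(\tau)=q(\tau):=x^\T\beta^*(\tau),\qquad \tau\in[\tau_L,\tau_U].
\end{equation}
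The censoring variable $C$ is independent of $z$ given $x$. We observe $n$ independent copies $(y_i,\Delta_i,x_i)$ of $(y,\Delta,x)$, where $y=z\wedge C$ and $\Delta=\ind\{z\le C\}$. As in \cite{HPTZ2022}, we assume throughout that $\PP\{y\le q(\tau_L),\Delta=0\}=0$.

\subsection{The smoothed sequential estimator}

Fix a grid $\tau_L=\tau_0<\dots<\tau_m=\tau_U$ with largest spacing $\delta^*$, and put
\[
 \beta_k^*=\beta^*(\tau_k),\qquad H_k=\log\frac{1-\tau_L}{1-\tau_k},\qquad w_j=H_{j+1}-H_j .
\]
For a kernel $K$ and a bandwidth $h>0$, let $\bar K_h(u)=\int_{-\infty}^{u/h}K(v)\dd v$. The estimators $\hat\beta_0,\dots,\hat\beta_m$ of \cite{HPTZ2022} are successive roots of
\begin{equation}\label{see}
 \hat Q_k(\beta)=\frac1n\sn\Big\{\Delta_i\bar K_h(x_i^\T\beta-y_i)-\tau_L-\sum_{j<k}w_j\bar K_h(y_i-x_i^\T\hat\beta_j)\Big\}x_i .
\end{equation}
The estimated process is $\hat\beta(\tau)=\hat\beta_k$ for $\tau\in[\tau_k,\tau_{k+1})$, with $\hat\beta(\tau_U)=\hat\beta_m$.

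\subsection{A formulation with two convex functions}

The function $\psi(u)=\int_0^u\bar K_h(v)\dd v$ is convex, with slope in $[0,1]$. Hence
\[
 \hat A(\beta)=\frac1n\sn\big\{\Delta_i\psi(x_i^\T\beta-y_i)-\tau_Lx_i^\T\beta\big\}
 \quad\text{and}\quad
 \hat B(\beta)=\frac1n\sn\psi(y_i-x_i^\T\beta)
\]
are convex, and $\hat Q_k$ is the gradient of the convex loss
\begin{equation}\label{loss}
 \hat L_k(\beta)=\hat A(\beta)+\sum_{j<k}w_j\langle\nabla\hat B(\hat\beta_j),\beta\rangle .
\end{equation}
So the roots of $\hat Q_k$ are the minimizers of $\hat L_k$, and we let $\hat\beta_k$ be any one of them.

We also allow $h=0$. In that case $\bar K_0(u)=\ind\{u\ge0\}$, and $\nabla$ denotes the subgradient obtained by taking $\psi'=\bar K_0$. Minimizing \eqref{loss} then gives the Peng--Huang estimator started at $\tau_L$.

\section{Theoretical Analysis}\label{sec:theory}

\subsection{Regularity conditions}

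The following conditions are contained in Conditions~3.1--3.4 of \cite{HPTZ2022}, where the kernel moments are understood to be finite. We suppress the conditioning on $x$ in distribution functions and densities.

\begin{cond}[Kernel function]\label{c:kernel}
$K$ is a symmetric probability density, and $\kappa_2=\int u^2K(u)\dd u$ is finite.
\end{cond}

\begin{cond}[Random design]\label{c:design}
$\Sigma=\EE(xx^\T)$ is positive definite, and $\|\Sigma^{-1/2}x\|_2\le\zeta_p$ almost surely.
\end{cond}

\begin{cond}[Conditional densities]\label{c:density}
The following hold for almost every $x$. The function $F_z(u)=\PP(z\le u\,|\,x)$ is continuous. The functions $F_y(u)=\PP(y\le u\,|\,x)$ and $G(u)=\PP(y\le u,\Delta=1\,|\,x)$ have densities $f_y\le\of$ and $g$. For every $\tau\in[\tau_L,\tau_U]$, we have $g(q(\tau)+u)\ge\ug>0$ when $|u|\le1/2$, and
\[
 |g(q(\tau)+u)-g(q(\tau))|\vee|f_y(q(\tau)+u)-f_y(q(\tau))|\le l_1|u|,\qquad u\in\RR .
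\]
\end{cond}

\begin{cond}[Grid size]\label{c:grid}
Every spacing is at least $1/n$, and $\delta^*\lesssim n^{-1/2}$.
\end{cond}

Note that $\ug\le\of$ because $g\le f_y$, that $p\le\zeta_p^2$, and that Condition~\ref{c:grid} gives $m+1\le n$. Let $\eta$ be the smallest number such that
\begin{equation}\label{eta}
 \EE\big[(x^\T v)^2\ind\{|x^\T v|\le\eta\}\big]\ge 1/2\quad\text{whenever }\|v\|_\Sigma=1 .
\end{equation}
Related quantities appear in \cite{BC2011,HPTZ2023}. With $m_r=\sup_{\|v\|_\Sigma=1}\EE|x^\T v|^r$, Markov's inequality gives
\begin{equation}\label{eta.bound}
 2^{-1/2}\le\eta\le\min\{\zeta_p,\ 2m_3,\ (2m_4)^{1/2}\}.
\end{equation}

\subsection{Uniform rate of convergence}

The error due to smoothing and discretization is measured by
\[
 b=\tfrac12l_1\kappa_2(1+H_m)h^2+\frac{\delta^*}{1-\tau_U},
\]
and we require the bandwidth $h\ge0$ and the mesh to satisfy
\begin{equation}\label{small}
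 32\kappa_2h^2\le1\quad\text{and}\quad\delta^*<\ug/2 .
\end{equation}

\begin{theorem}[Uniform error bound]\label{thm:main}
Assume Conditions~\ref{c:kernel}--\ref{c:density} and \eqref{small}. Let $1\le t\le n/\zeta_p^2$, and suppose that
\[
 R:=\frac{20}{\ug}\Big(\frac{1-\tau_L}{1-\tau_U}\Big)^{32\of/\ug}\bigg(11\sqrt{\frac{p+t}{n}}+b\bigg)\le\frac1{4\eta}.
\]
Then, with probability at least $1-2(m+1)e^{-t}$, all the $\hat\beta_k$ exist, and every choice of them satisfies
\[
 \sup_{\tau\in[\tau_L,\tau_U]}\|\hat\beta(\tau)-\beta^*(\tau)\|_\Sigma\le2R .
\]
\end{theorem}

\begin{corollary}[Uniform consistency]\label{cor:main}
Assume Conditions~\ref{c:kernel}--\ref{c:grid}, and put $\varepsilon_n=\sqrt{(p+\log n)/n}$. Let $0\le h\lesssim\varepsilon_n^{1/2}$ and $n\ge12\zeta_p^2\log n$. There is a constant $c>0$, independent of $(n,p)$, such that if $\eta\varepsilon_n\le c$, then with probability at least $1-2/n$,
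\begin{equation}\label{rate}
 \sup_{\tau\in[\tau_L,\tau_U]}\|\hat\beta(\tau)-\beta^*(\tau)\|_\Sigma\lesssim\Big(\frac{1-\tau_L}{1-\tau_U}\Big)^{32\of/\ug}\ug^{-1}\sqrt{\frac{p+\log n}{n}} .
\end{equation}
\end{corollary}

\begin{remark}[Relation to Theorem~3.1 of \cite{HPTZ2022}]\label{rem:compare}
That theorem asserts \eqref{rate}, with an unspecified constant in place of $32$ and with probability $1-C_1/n$, under the assumptions
\begin{equation}\label{their}
 h\asymp\varepsilon_n^{2\gamma},\qquad n^{1-\gamma}\gtrsim\zeta_p^2(p+\log n)^{1/2-\gamma},\qquad\gamma\in[1/4,1/2).
\end{equation}
These imply $p\le\zeta_p^2\lesssim n^{3/4}$. Hence $\varepsilon_n\lesssim n^{-1/8}$, $h\lesssim\varepsilon_n^{1/2}$, and $n\ge12\zeta_p^2\log n$ for large $n$. Bounded values of $n$ are absorbed into $C_1$. By \eqref{eta.bound}, the remaining requirement $\eta\varepsilon_n\le c$ holds for large $n$ in each of the following cases.
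\begin{enumerate}
\item[(a)] $m_3$ or $m_4$ is dimension-free, as \cite{HPTZ2022} assumes for its bootstrap and high-dimensional results. More generally, $m_3=o(1/\varepsilon_n)$ suffices.
\item[(b)] $p=o(n^{2\gamma/(1+2\gamma)})$, with no moment assumption. Indeed, \eqref{their} gives $\zeta_p^2\varepsilon_n^2\lesssim n^{-\gamma}(p+\log n)^{\gamma+1/2}$. This covers $p=o(n^{1/3})$ for every $\gamma$, and also the regime $\gamma=2/5$, $p=o(n^{3/8})$ recommended in \cite{HPTZ2022}.
\end{enumerate}
In case (a) with $\zeta_p^2\asymp p$, Corollary~\ref{cor:main} allows $p$ up to order $n/\log n$, whereas \eqref{their} allows at most order $n^{3/5}$.
\end{remark}

The next result shows that the requirement on $\eta$ cannot simply be deleted. We do not claim that it is necessary for every design or every $\gamma$.

\begin{proposition}[A design condition is needed]\label{prop:example}
There is a sequence of models that satisfies Conditions~3.1--3.4 of \cite{HPTZ2022} with fixed kernel and density constants, and satisfies \eqref{their} with $\gamma=1/4$, for which the following holds. With probability tending to one, every root $\hat\beta_0$ of $\hat Q_0$ obeys $\|\hat\beta_0-\beta_0^*\|_\Sigma\gtrsim n^{1/30}\varepsilon_n$.
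\end{proposition}

\subsection{Rademacher multiplier bootstrap}

Let $W_1,\dots,W_n$ be independent, uniform on $\{0,2\}$ and independent of the data. The bootstrap process $\hat\beta^\flat(\cdot)$ is defined by the same recursion, with the $i$th summand of \eqref{see} multiplied by $W_i$. Write $\PP^*$ for probability given the data. The following corollary contains Theorem~3.4 of \cite{HPTZ2022}.

\begin{corollary}[Conditional uniform consistency]\label{cor:boot}
Assume the conditions of Corollary~\ref{cor:main}, with $c$ small enough. On an event of probability at least $1-C/n$, the bound \eqref{rate} holds, and $\sup_\tau\|\hat\beta^\flat(\tau)-\hat\beta(\tau)\|_\Sigma\lesssim\varepsilon_n$ with $\PP^*$-probability at least $1-1/n$. Here $C$ is an absolute constant.
\end{corollary}

\section{Regularized Censored Quantile Regression}\label{sec:highdim}

Let $\mathcal S$ be the union of the supports of $\beta^*(\tau)$ over $[\tau_L,\tau_U]$, and let $s=|\mathcal S|$. In this section, $\hat\beta_k$ is any minimizer of
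\[
 \hat L_k(\beta)+\lambda_k\|\beta\|_1 ,
\]
where $\hat L_k$ is formed from the earlier penalized estimates.

\begin{cond}[Random design in high dimensions]\label{c:hd}
$\|x\|_\infty\le1$ almost surely, and the smallest eigenvalue $\ugam$ of $\Sigma=\EE(xx^\T)$ is positive.
\end{cond}

\begin{theorem}\label{thm:hd}
Assume Conditions~\ref{c:kernel}, \ref{c:density}, \ref{c:grid} and~\ref{c:hd}, and put $\ell=\sqrt{\log(p\vee n)/n}$. Let
\[
 0\le h\lesssim(s\ell^2)^{1/4}\quad\text{and}\quad 104(1+H_k)\ell\le\lambda_k\lesssim(1+H_k)\ell,\qquad k=0,\dots,m.
\]
There is a constant $c>0$, independent of $(n,p,s)$, such that if $\eta\ell\sqrt{s/\ugam}\le c$, then with probability at least $1-1/p$,
\[
 \sup_{\tau\in[\tau_L,\tau_U]}\|\hat\beta(\tau)-\beta^*(\tau)\|_\Sigma\lesssim\Big(\frac{1-\tau_L}{1-\tau_U}\Big)^{32\of/\ug}\ug^{-1}(1+H_m)\sqrt{\frac{s\log(p\vee n)}{\ugam\,n}} .
\]
\end{theorem}

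\begin{remark}[Relation to Theorem~4.1 of \cite{HPTZ2022}]
In the setting of that theorem, $p>n$ and $m_4$ is bounded. We obtain the same bound, since $1+H_m\asymp H_m$, with the constant in the penalty level made explicit. The requirement $n\gtrsim s^3\log p$ becomes $n\gtrsim s\log p$, and the requirement $h\gtrsim s\sqrt{\log(p)/n}$ disappears. In particular, under these conditions the unsmoothed estimator needs no factor $\exp(Cs)$.

In either sample size requirement, the constant has to depend on $\ugam$. A covariate whose absolute value stays below $\lambda_0$ receives coefficient zero at $\tau_0$, however large its true coefficient is.
\end{remark}

\appendix

\section{Proof of the Uniform Rate}\label{app:main}

Write $\|\cdot\|=\|\cdot\|_\Sigma$, $q_k=q(\tau_k)$ and $\hat v_j=\hat\beta_j-\beta_j^*$. Define the convex functions
\begin{align*}
 A_k(v)&=\hat A(\beta_k^*+v)-\hat A(\beta_k^*)-\langle\EE\nabla\hat A(\beta_k^*),v\rangle,\\
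 B_k(v)&=\hat B(\beta_k^*+v)-\hat B(\beta_k^*)-\langle\EE\nabla\hat B(\beta_k^*),v\rangle,
\end{align*}
and the vector $\mu_k=\EE\nabla\hat A(\beta_k^*)+\sum_{j<k}w_j\EE\nabla\hat B(\beta_j^*)$. By \eqref{loss},
\begin{equation}\label{decomp}
 \hat L_k(\beta_k^*+v)-\hat L_k(\beta_k^*)=A_k(v)+\sum_{j<k}w_j\langle\nabla B_j(\hat v_j),v\rangle+\langle\mu_k,v\rangle .
\end{equation}

\subsection{Population bounds}

\begin{lemma}\label{lem:pop}
Under Conditions~\ref{c:kernel} and~\ref{c:density} and \eqref{small}, the following hold.
\begin{enumerate}
\item[(i)] $0\le\EE B_k(v)\le\of\|v\|^2/2$ for all $v$, and $\EE A_k(v)\ge\ug\|v\|^2/8$ if $\eta\|v\|\le1/4$.
\item[(ii)] $|\langle\mu_k,v\rangle|\le b\|v\|$ for all $v$.
\item[(iii)] $\|\beta^*(\tau)-\beta_k^*\|\le\delta^*/\ug$ for $\tau\in[\tau_k,\tau_{k+1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_h(u)=\int G(u-hv)K(v)\dd v$, and define $F_h$ from $F_y$ in the same way. Given $x$, the means of $\Delta\bar K_h(u-y)$ and $\bar K_h(y-u)$ are $G_h(u)$ and $1-F_h(u)$.

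(i) By Fubini's theorem,
\[
 \EE A_k(v)=\EE\int_0^{x^\T v}\{G_h(q_k+u)-G_h(q_k)\}\dd u,
\]
and the same formula holds for $\EE B_k(v)$ with $F_h$. Since $0\le F_h'\le\of$, the bounds on $\EE B_k$ follow. By Chebyshev's inequality and \eqref{small}, $K$ gives mass at least $1/2$ to $\{v:|hv|\le1/4\}$. So $G_h'\ge\ug/2$ within distance $1/4$ of $q_k$, while $G_h'\ge0$ everywhere. Therefore
\[
 \EE A_k(v)\ge\tfrac14\ug\,\EE\big[(x^\T v)^2\ind\{|x^\T v|\le1/4\}\big],
\]
and \eqref{eta} completes the proof of (i).

(ii) Condition on $x$. There is no censoring below $q_0$, so $G(q_0)=\tau_L$. The variable $F_z(z)$ is uniform and independent of $C$, and $1-F_y(q(u))=(1-u)\PP\{C\ge q(u)\,|\,x\}$. This gives the Peng--Huang identity
\begin{equation}\label{PH}
 G(q(\tau))-\tau_L=\int_{\tau_L}^\tau\PP\{C\ge q(u)\,|\,x\}\dd u=\int_{\tau_L}^\tau\{1-F_y(q(u))\}\frac{\mathrm{d}u}{1-u}.
\end{equation}
Now $\mu_k=\EE\{d_k(x)x\}$, where
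\[
 d_k(x)=G_h(q_k)-\tau_L-\sum_{j<k}w_j\{1-F_h(q_j)\}.
\]
By Taylor's formula and the symmetry of $K$, both $|G_h-G|$ and $|F_h-F_y|$ are at most $l_1\kappa_2h^2/2$ at each $q_j$. Replacing $G_h,F_h$ by $G,F_y$ therefore changes $d_k$ by at most $l_1\kappa_2(1+H_m)h^2/2$. By \eqref{PH}, what remains is the error of a Riemann--Stieltjes sum for the function $1-F_y(q(\cdot))$, which is monotone with values in $[0,1]$. This error is at most $\max_jw_j\le\delta^*/(1-\tau_U)$. Thus $|d_k|\le b$, and $|\langle\mu_k,v\rangle|\le b\,\EE|x^\T v|\le b\|v\|$.

(iii) The first equality in \eqref{PH} gives
\[
 \ug\min\{q(\tau)-q_k,1/2\}\le G(q(\tau))-G(q_k)\le\delta^*<\ug/2 .
\]
Hence $0\le q(\tau)-q_k\le\delta^*/\ug$ almost surely.
\end{proof}

\subsection{One probability bound}

We use two standard inequalities. Let $\Psi:[0,\infty)\to[0,\infty)$ be convex and increasing, and let $e_1,\dots,e_n$ be independent random signs, independent of everything else. The \emph{symmetrization inequality} \cite[Lemma~2.3.1]{vdVW1996} states that, for i.i.d.\ $X_i$ and a class of integrable functions $f$,
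\[
 \EE\Psi\Big(\sup_f\Big|\sn\{f(X_i)-\EE f(X_i)\}\Big|\Big)\le\EE\Psi\Big(2\sup_f\Big|\sn e_if(X_i)\Big|\Big).
\]
The \emph{contraction inequality} \cite[Theorem~4.12]{LT1991} states that, for a bounded set $\mathcal U\subset\RR^n$ and $1$-Lipschitz functions $\varphi_i$ with $\varphi_i(0)=0$,
\[
 \EE\Psi\Big(\frac12\sup_{u\in\mathcal U}\Big|\sn e_i\varphi_i(u_i)\Big|\Big)\le\EE\Psi\Big(\sup_{u\in\mathcal U}\Big|\sn e_iu_i\Big|\Big).
\]

Let $D$ be any one of the functions $A_k,B_k$. Up to a nonrandom linear term, $D(v)=n^{-1}\sn\varphi_i(x_i^\T v)$, where $\varphi_i$ depends only on the $i$th observation, is $1$-Lipschitz and vanishes at zero. We symmetrize and then apply contraction given the data. For every compact $\mathcal V\subset\RR^p$ and every $\theta>0$, this yields
\begin{equation}\label{contract}
 \EE\exp\Big\{\frac{\theta n}4\sup_{v\in\mathcal V}|D(v)-\EE D(v)|\Big\}\le\EE\exp\Big\{\theta\sup_{v\in\mathcal V}\Big|\sn e_ix_i^\T v\Big|\Big\}.
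\end{equation}
All these suprema are of continuous processes, so they are measurable.

\begin{lemma}\label{lem:noise}
Under Condition~\ref{c:design}, for $r>0$ and $1\le t\le n/\zeta_p^2$,
\[
 \PP\bigg\{\sup_{\|v\|\le r}|D(v)-\EE D(v)|>11r\sqrt{\frac{p+t}n}\bigg\}\le e^{-t}.
\]
\end{lemma}

\begin{proof}
Put $\xi_i=e_i\Sigma^{-1/2}x_i$ and $\theta=\sqrt{t/n}$. The $\xi_i$ are symmetric with identity covariance, and $\|\xi_i\|_2\le\zeta_p\le1/\theta\le\sqrt n$. Let $\rho(u)=(np+\|u\|_2^2)^{1/2}$. For fixed $u\in\RR^p$, concavity of the square root gives
\[
 \rho(u+\xi_i)-\rho(u)\le Y:=\frac{\langle u,\xi_i\rangle}{\rho(u)}+\frac{\|\xi_i\|_2^2}{2\sqrt{np}} .
\]
Here $\theta Y\le3/2$ and $\EE Y=\frac12\sqrt{p/n}$. Also $\EE Y^2\le1+\zeta_p^2/(4n)\le5/4$, because the cross term vanishes by symmetry. Since $e^a\le1+a+a^2$ for $a\le3/2$, we get $\EE e^{\theta Y}\le\exp(\frac\theta2\sqrt{p/n}+\frac54\theta^2)$. Adding the $\xi_i$ one at a time, starting from $\rho(0)=\sqrt{np}$, we obtain
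\[
 \EE\exp\Big(\theta\Big\|\sn\xi_i\Big\|_2\Big)\le\EE\exp\Big\{\theta\rho\Big(\sn\xi_i\Big)\Big\}\le\exp\big(\tfrac32\theta\sqrt{np}+\tfrac54t\big).
\]
The left side equals the right side of \eqref{contract} for $\mathcal V=\{\|v\|\le r\}$ and parameter $\theta/r$. By Markov's inequality, the supremum in the lemma exceeds $r(6\sqrt p+9\sqrt t)/\sqrt n$ with probability at most $e^{-t}$. Finally, $6\sqrt p+9\sqrt t\le11\sqrt{p+t}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $\nu=11\sqrt{(p+t)/n}$, $\varrho=32\of/\ug$ and
\[
 r_k=20\ug^{-1}(\nu+b)e^{\varrho H_k},
\]
so that $r_k\le r_m=R\le1/(4\eta)$. Since $r_{j+1}-r_j=(e^{\varrho w_j}-1)r_j\ge\varrho w_jr_j$, we have
\begin{equation}\label{gronwall}
 32\of\sum_{j<k}w_jr_j\le\ug(r_k-r_0).
\end{equation}
By Lemma~\ref{lem:noise}, with probability at least $1-2(m+1)e^{-t}$, for every $k$ both $|A_k-\EE A_k|$ and $|B_k-\EE B_k|$ are at most $2\nu r_k$ on the ball $\{\|v\|\le2r_k\}$. We work on this event and prove by induction that $\|\hat v_k\|\le r_k$.

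Suppose this holds for all $j<k$, which is no assumption when $k=0$. For $j<k$ and $\|u\|\le r_j$, convexity and Lemma~\ref{lem:pop}(i) give
\begin{equation}\label{key}
 \langle\nabla B_j(\hat v_j),u\rangle\le B_j(\hat v_j+u)-B_j(\hat v_j)\le2\of r_j^2+4\nu r_j\le4\of r_j^2,
\end{equation}
where the last step uses $4\nu\le\ug r_0\le\of r_j$. Let $\|v\|=r_k$. The choice $u=-(r_j/r_k)v$ shows that $\langle\nabla B_j(\hat v_j),v\rangle\ge-4\of r_jr_k$. Inserting this and Lemma~\ref{lem:pop}(i)--(ii) into \eqref{decomp}, and then using \eqref{gronwall}, we find
\[
 \frac{\hat L_k(\beta_k^*+v)-\hat L_k(\beta_k^*)}{r_k}\ \ge\ \frac{\ug r_k}8-2\nu-b-4\of\sum_{j<k}w_jr_j\ \ge\ \frac{\ug r_0}8-2\nu-b\ >\ 0 .
\]
Thus the convex function $\hat L_k$ is larger on the sphere of radius $r_k$ about $\beta_k^*$ than at its center. It therefore attains its minimum, and all its minimizers lie inside the sphere. This completes the induction. Between grid points, Lemma~\ref{lem:pop}(iii) adds at most $\delta^*/\ug\le R$ to the error. \qed

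\subsection{Proof of Corollary~\ref{cor:main}}

Take $t=2\log n$. We have $b\lesssim h^2+\delta^*\lesssim\varepsilon_n$, so $R$ is at most a constant times the right side of \eqref{rate}. By \eqref{eta.bound}, $\varepsilon_n\le\sqrt2c$. Hence both \eqref{small} and $\eta R\le1/4$ hold when $c$ is small. The failure probability in Theorem~\ref{thm:main} is at most $2n\cdot n^{-2}$. \qed

\section{Proofs of the Extensions}\label{app:ext}

\subsection{Proof of Corollary~\ref{cor:boot}}

The bootstrap process is exactly the original estimator computed from the subsample $\{i:W_i=2\}$. By Hoeffding's inequality, this subsample has at least $n/4$ members, except with probability $e^{-n/8}$. Given the weights, it is an i.i.d.\ sample, so Theorem~\ref{thm:main} applies with $t=3\log n$. Hence $\sup_\tau\|\hat\beta^\flat(\tau)-\beta^*(\tau)\|\lesssim\varepsilon_n$ outside an event $\mathcal E$ of joint probability at most $2n^{-2}+e^{-n/8}\lesssim n^{-2}$. Markov's inequality gives $\PP\{\PP^*(\mathcal E)>1/n\}\lesssim1/n$. The claim follows from Corollary~\ref{cor:main} and the triangle inequality. \qed

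\subsection{Proof of Theorem~\ref{thm:hd}}

We repeat the induction in a different norm. By Condition~\ref{c:hd},
\[
 \EE\exp\Big(\theta\Big\|\sn e_ix_i\Big\|_\infty\Big)\le2p(\cosh\theta)^n\le2p\,e^{n\theta^2/2}.
\]
So \eqref{contract} and Markov's inequality bound $\sup_{\|v\|_1\le r}|D(v)-\EE D(v)|$ by $4r\sqrt{2(t+\log2p)/n}$, with probability at least $1-e^{-t}$. For $t=3\log(p\vee n)$ this bound is at most $\nu r$, where now $\nu=13\ell$.

Put $\sigma=\sqrt{s/\ugam}$, $\bar\lambda=\max_k\lambda_k$, $\varrho=32\of/\ug$ and
\[
 r_k=40\ug^{-1}(\sigma\bar\lambda+b)e^{\varrho H_k},\qquad M_k=\frac{\ug r_k}{64\nu(1+H_k)},\qquad N_k(v)=\|v\|\vee\frac{\|v\|_1}{M_k}.
\]
Then \eqref{gronwall} still holds. Since $\varrho\ge1$, the sequence $M_k$ is nondecreasing, and so $N_k\le N_j$ for $j\le k$. Since $\ugam\le\Sigma_{11}=1$, we have $b\lesssim\sigma\ell$. Thus $r_m$ is at most a constant times the claimed bound, and both \eqref{small} and $\eta r_m\le1/4$ hold when $c$ is small.

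Consider the bounds
\begin{align*}
 |A_k-\EE A_k|&\le\nu M_kr_k\quad\text{on }\{\|v\|_1\le M_kr_k\},&&0\le k\le m,\\
 |B_j-\EE B_j|&\le2\nu M_kr_j\quad\text{on }\{\|v\|_1\le2M_kr_j\},&&0\le j<k\le m.
\end{align*}
There are at most $n^2$ of them, so they all hold with probability at least $1-n^2e^{-t}\ge1-1/p$. On this event, we prove by induction that $N_k(\hat v_k)\le r_k$.

Suppose that $N_j(\hat v_j)\le r_j$ for all $j<k$, so that also $N_k(\hat v_j)\le r_j$. As in \eqref{key},
\[
 \langle\nabla B_j(\hat v_j),u\rangle\le2\of r_j^2+4\nu M_kr_j\quad\text{whenever }N_k(u)\le r_j .
\]
Let $N_k(v)=r_k$. The choice $u=-(r_j/r_k)v$ gives $\langle\nabla B_j(\hat v_j),v\rangle\ge-(2\of r_j+4\nu M_k)r_k$. The penalty satisfies
\[
 \lambda_k\big(\|\beta_k^*+v\|_1-\|\beta_k^*\|_1\big)\ge\lambda_k\big(\|v\|_1-2\|v_{\mathcal S}\|_1\big)\ge\lambda_k\|v\|_1-2\sigma\bar\lambda r_k .
\]
Either $\|v\|=r_k$ or $\|v\|_1=M_kr_k$, and $\lambda_kM_k\ge\ug r_k/8$ by the lower bound on $\lambda_k$. In both cases,
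\[
 \ug\|v\|^2/8+\lambda_k\|v\|_1\ge\ug r_k^2/8 .
\]
By \eqref{decomp} and Lemma~\ref{lem:pop}, the increase of the penalized loss from $\beta_k^*$ to $\beta_k^*+v$, divided by $r_k$, is therefore at least
\[
 \frac{\ug r_k}8-(1+4H_k)\nu M_k-2\of\sum_{j<k}w_jr_j-2\sigma\bar\lambda-b\ \ge\ \frac{\ug r_0}{16}-2\sigma\bar\lambda-b\ >\ 0 .
\]
Here we used $(1+4H_k)\nu M_k\le\ug r_k/16$ and \eqref{gronwall}. Convexity completes the induction as before, and Lemma~\ref{lem:pop}(iii) gives the uniform bound $2r_m$. \qed

\section{Proof of Proposition~\ref{prop:example}}\label{app:example}

Take $[\tau_L,\tau_U]=[1/2,3/4]$, no censoring, the Gaussian kernel, $p=\lceil n^{1/2}\rceil$, $h=n^{-1/8}$, and any grid that satisfies Condition~\ref{c:grid}. Then $\varepsilon_n\asymp h^2=n^{-1/4}$.

\emph{The design.} Split the population into three cells $I_0,I_1,I_2$, with probabilities $1/4$, $1/4$ and $n^{-3/5}$, and $p-2$ further cells of equal probability. Let $x_3,\dots,x_p$ be the indicators of the further cells. Let $x_2$ equal $a:=n^{-1/3}$ on $I_1$, one on $I_2$, and zero elsewhere. An atom $x^\circ$ of mass $\pi$ satisfies $\Sigma\succeq\pi x^\circ(x^\circ)^\T$, and hence $\|\Sigma^{-1/2}x^\circ\|_2^2\le1/\pi$. So $\zeta_p^2\le n^{3/5}$ for large $n$. Since $3/5+1/8<3/4$, \eqref{their} holds with $\gamma=1/4$.

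\emph{The response.} Let $\Phi$ and $\phi$ be the standard normal distribution function and density. Give $z$ the distribution function $\Phi$ outside $I_1$ and $\Phi-d$ on $I_1$, where
\[
 d(u)=u^2(1+u)^2\ind\{-1\le u\le0\}.
\]
The derivative $d'$ is Lipschitz, and $|d'|<1/5<\phi(1)$. Both densities are therefore bounded, Lipschitz and positive, and they do not depend on $n$. Model \eqref{model} holds with $\beta^*(\tau)=(\Phi^{-1}(\tau),0,\dots,0)^\T$. In particular, $\beta_0^*=0$.

\emph{The estimator.} Define the nondecreasing functions
\[
 T_l(u)=\frac1n\sum_{i\in I_l}\{\bar K_h(u-y_i)-1/2\},\qquad l=0,1,2 .
\]
Let $\alpha_1,\alpha_2$ be the first two coordinates of a root of $\hat Q_0$. The last $p-2$ equations say that each further cell contributes zero, so the first two equations become
\begin{align*}
 T_0(\alpha_1)+T_1(\alpha_1+a\alpha_2)+T_2(\alpha_1+\alpha_2)&=0,\\
 aT_1(\alpha_1+a\alpha_2)+T_2(\alpha_1+\alpha_2)&=0 .
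\end{align*}
Counting the observations in $I_2$ gives $\sup_u|T_2(u)|=O_\PP(n^{-3/5})$. Hence $T_0(\alpha_1)$ and $T_1(\alpha_1+a\alpha_2)$ are both $O_\PP(n^{-4/15})=o_\PP(h^2)$.

Now fix $c\in\RR$ and let $V$ be standard normal. Then
\[
 4\,\EE T_0(ch^2)=\Phi\big(ch^2/\sqrt{1+h^2}\big)-1/2,\qquad 4\,\EE T_1(ch^2)=4\,\EE T_0(ch^2)-\EE d(ch^2-hV).
\]
By dominated convergence, $h^{-2}\EE d(ch^2-hV)\to\EE[V^2\ind\{V>0\}]=1/2$. The random fluctuations of $T_0(ch^2)$ and $T_1(ch^2)$ are $O_\PP(n^{-1/2})=o_\PP(h^2)$. Therefore, in probability,
\[
 4h^{-2}T_0(ch^2)\to c\phi(0)\quad\text{and}\quad4h^{-2}T_1(ch^2)\to c\phi(0)-1/2 .
\]
By monotonicity, $\alpha_1/h^2\to0$ and $(\alpha_1+a\alpha_2)/h^2\to1/\{2\phi(0)\}>1$ in probability, uniformly over the roots. So $\alpha_1+\alpha_2\ge h^2/a$ with probability tending to one. On that event, the cell $I_2$ alone gives
\[
 \|\hat\beta_0-\beta_0^*\|_\Sigma\ge n^{-3/10}h^2/a=n^{1/30}h^2\asymp n^{1/30}\varepsilon_n .
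\]
This proves the proposition. \qed

\end{document}
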